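\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\curvesys}{\mathfrak{C}_{s,\alpha}}
\newcommand{\straight}{{\bf E}^\beta([-1,1]^2;\nu)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Route to the Cartoon Approximation Rates\\ of $\alpha$-Curvelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frames of $\alpha$-curvelets connect ridgelets ($\alpha=0$), curvelets ($\alpha=\frac12$), and
wavelets ($\alpha=1$). Sch\"afer proved that for $C^\beta$ images with a straight edge, where
$\beta\in\N$, thresholding in such a frame gives a squared $N$-term error of order
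$N^{-\min\{\beta,1/\alpha\}}$, up to a logarithmic factor if $\alpha\le1/\beta$. He also proved
that for a disc no $N$-term approximation beats the order $N^{-1/(1-\alpha)}$, and that
thresholding does not beat $N^{-1/\max\{\alpha,1-\alpha\}}$.

We give short, self-contained proofs of all three results. For straight edges, we split the smooth
factor of the image into dyadic frequency bands and apply a single counting lemma. The argument
needs neither a spatial partition nor an induction on the smoothness. It also removes the
logarithm and covers every real $\beta>0$. Each of the two lower bounds follows in a few lines
from the energy of the disc beyond one frequency cutoff.
\end{abstract}

\begin{center}{\it Keywords:} Cartoon Images, Nonlinear Approximation, Curvelets, Ridgelets,
Anisotropic Scaling, Paraproducts.
\end{center}

{\it MSC Subject Classification:} 41A25, 41A30, 42C40.

\section{Introduction}

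A representation system is useful for a class of signals if a few of its elements suffice to
describe each signal accurately. For a Parseval frame, the simplest way to select these elements is
thresholding: one expands the signal $f$, retains the $N$ coefficients of largest modulus, and sums
the corresponding terms to an approximant $f_N$. The quality of the frame is then measured by the
decay of $\|f-f_N\|_2^2$. This article is about how that decay can be determined for images with
edges.

\subsection{Approximation of Images with Edges}

The usual model for such images is a cartoon, that is, a compactly supported function which is
smooth on either side of a curve. For cartoons of regularity $C^2$, Cand\`es and
Donoho~\cite{CD04} obtained the rate $N^{-2}(\log N)^3$ with curvelets. Under a polynomial
restriction on the search depth, no dictionary can improve on the exponent~\cite{Don01}.

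Straight edges permit higher rates. Cand\`es~\cite{C01} showed that his ridgelets approximate a
compactly supported Sobolev function, cut off along a hyperplane, as well as if the cut were absent.
Grohs and Obermeier~\cite{GO16} proved the analogous statement, with an arbitrarily small loss in
the exponent, for a frame of square-integrable ridgelets.

\subsection{Systems based on $\alpha$-Scaling}

The $\alpha$-curvelets of~\cite{GKKS16} have width $\lambda^{-1}$ and length $\lambda^{-\alpha}$ at
frequency $\lambda$. For $\alpha\in[\frac12,1)$ they are quasi-optimal for cartoons of regularity
$C^{1/\alpha}$. The question of what happens for other combinations of scaling and regularity was
taken up by Sch\"afer~\cite{Sch16}, on whose work this article is based. For his Parseval frame
$\curvesys$, with $\alpha\in[0,1)$, and for cartoons with a straight edge and regularity
$\beta\in\N$, he proved~\cite[Thm.~4.1]{Sch16}
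\begin{align}\label{eq:old}
\|f-f_N\|_2^2\lesssim
\begin{cases}
N^{-\beta}\log_2(1+N)^{1+\beta} &\text{if }\alpha\le\beta^{-1},\\
N^{-1/\alpha} &\text{if }\alpha>\beta^{-1}.
\end{cases}
\end{align}
He complemented this with two lower bounds for curved edges~\cite[Thms.~3.9 and 3.11]{Sch16}.

The proof of \eqref{eq:old} in \cite{Sch16} is the only one we know, and it runs through thirteen
auxiliary statements. At each scale the image is cut into small squares. The Fourier transforms of
smooth fragments, of edge fragments, and of distributions carried by the edge are estimated along
rays. Smooth and singular contributions are then separated by an induction on $\beta$, during which
the frame itself is modified.

\subsection{Outline and Contribution}

Section~\ref{sec:frame} recalls the frame $\curvesys$ and verifies the properties that we use. In
Section~\ref{sec:curved} we reprove the two lower bounds. We keep Sch\"afer's test function and his
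a-priori bound on the coefficients, but replace his tile-by-tile estimates and his minimization
problem by one frequency cutoff.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:straight}. It gives \eqref{eq:old}
without the logarithm, for all real $\beta>0$ and all $\alpha\in[0,1]$. The proof rests on one
observation. If the smooth factor of the image is band-limited, then at all finer scales the step
function can be replaced by a bump along the edge, without changing any coefficient. The resulting
function lives on a thin strip in space and on a strip in frequency, so it only remains to count
the curvelets that meet both strips.

The tools are classical. Discarding the product of two low-frequency factors is the paraproduct
device used to show that the indicator of a half-space is a multiplier on Besov spaces,
see~\cite[Sec.~4.6.3]{RS96} and~\cite{MV}. Integrating by parts on a frequency rectangle, followed
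by Parseval's and H\"older's inequalities, is a technique of~\cite{CD04} which also appears
in~\cite{Sch16}. Splitting a sequence into an $\ell^q$ part and an $\ell^2$ part is the
interpolation argument of nonlinear approximation~\cite{DeV98}. Our contribution is to combine
these tools so that the fragment analysis becomes unnecessary. No result of \cite{Sch16} enters the
proofs.

Section~\ref{sec:discussion} contains two consequences, and the appendix a standard computation for
the disc.

\subsection{Notation}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$ and call
$\supp\widehat f$ the spectrum of $f$. The standard basis of $\R^2$ is $e_1,e_2$, and $\partial_v$
is the derivative along a vector $v$, not necessarily of unit length. The space $C^\beta(\R^2)$
consists of the functions with bounded continuous derivatives up to order $\lfloor\beta\rfloor$,
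those of top order being uniformly H\"older continuous with exponent $\beta-\lfloor\beta\rfloor$.
A function $h$ is \emph{rapidly decreasing} if $(1+|x|)^nh(x)$ is bounded for every $n$.
The constants in $\lesssim$ and $\asymp$ may depend on the frame, on $\beta$ and $\nu$, and on
orders of differentiation or decay, but on nothing else.

For a sequence $a$, let $a^*_1\ge a^*_2\ge\dots$ be its moduli in non-increasing order, and put
\[
\sigma_N(a):=\Big(\sum_{n>N}(a_n^*)^2\Big)^{1/2}.
\]
This is the $\ell^2$-distance of $a$ from the sequences with at most $N$ nonzero entries. Hence
$\sigma_N(a+b)\le\sigma_N(a)+\|b\|_{\ell^2}$. For $0<q<2$ we have
$\sigma_N(a)^2\le(a_N^*)^{2-q}\|a\|_{\ell^q}^q$ and $a_N^*\le N^{-1/q}\|a\|_{\ell^q}$, which gives
Stechkin's inequality
\begin{align}\label{eq:stechkin}
\sigma_N(a)\le N^{1/2-1/q}\|a\|_{\ell^q}.
\end{align}

\section{The Frame of $\alpha$-Curvelets}\label{sec:frame}

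We describe the Parseval frame of \cite[Sec.~2]{Sch16}. Fix $s>0$ and $\alpha\in(-\infty,1]$, and
put $\lambda_j:=2^{js}$ for $j\in\N_0$. The number of orientations at scale $j$ is $L_0:=1$ and
$L_j:=2^{\lfloor js(1-\alpha)\rfloor+1}$ for $j\ge1$, so that
\[
\lambda_j^{1-\alpha}\le L_j\le2\lambda_j^{1-\alpha}.
\]
A \emph{tile} of scale $j$ is a pair $J=(j,\ell)$ with $\ell\in\Z$ and $-L_j/2\le\ell<L_j/2$. With
$R_J$ the rotation by $\ell\pi/L_j$, we set
\[
B_J:=\diag(\lambda_j^{-1},\lambda_j^{-\alpha})\,R_J .
\]
The line through $R_J^{-1}e_1$ is the \emph{axis} of $J$.

The window $W_{0,0}$ is smooth and supported in $\{|\xi|\le\frac1{3\pi}\}$. For $j\ge1$ the windows
are
\[
W_{j,0}(\xi):=U\big(|\xi|/\lambda_j\big)\,V\big(L_j\arctan(\xi_2/\xi_1)\big),
\qquad W_J(\xi):=W_{j,0}(R_J\xi).
\]
Here $U$ and $V$ are smooth and nonnegative, with $\supp U\subseteq[c_0,\frac1{3\pi}]$ for
$c_0:=2^{-2s}/(3\pi)$ and $\supp V\subseteq[-\frac{3\pi}4,\frac{3\pi}4]$. They are chosen such that
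$\sum_JW_J^2=1$. The system $\curvesys$ consists of the functions $\psi_{J,k}$, $k\in\Z^2$, with
\[
\widehat\psi_{J,k}:=W_J\,u_{J,k},\qquad
u_{J,k}(\xi):=|\det B_J|^{1/2}e^{2\pi i\langle x_{J,k},\xi\rangle},\qquad x_{J,k}:=B_J^Tk .
\]
We write $\theta(f)$ for the sequence of coefficients
$\theta_{J,k}(f):=\langle f,\psi_{J,k}\rangle$.

\begin{lemma}\label{lem:windows}
Let $J$ be a tile of scale $j$.
\begin{enumerate}
\item[(i)] The support of $W_J$ lies in $\{|\xi|\le\lambda_j\}$. If $j\ge1$, every
$\xi\in\supp W_J$ satisfies $|\xi|\ge c_0\lambda_j$ and makes an angle of at most $3\pi/(4L_j)$ with
the axis of $J$. No point lies in the supports of more than two windows of the same scale.
\item[(ii)] We have $W_J=w_j(B_J\,\cdot)$, where $w_j$ is supported in $(-\frac12,\frac12)^2$ and
each derivative of $w_j$ is bounded uniformly in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is read off from the definition, since neighboring axes are $\pi/L_j$ apart. Part (ii) is
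clear for $j=0$. For $j\ge1$ put $\varepsilon:=\lambda_j^{\alpha-1}\le1$, so that
$1\le\varepsilon L_j\le2$ and
\[
w_j(\eta)=U\Big(\sqrt{\eta_1^2+\varepsilon^2\eta_2^2}\Big)\,
V\big(L_j\arctan(\varepsilon\eta_2/\eta_1)\big).
\]
As $L_j\ge2$, on the support we have $c_0\cos\frac{3\pi}8\le|\eta_1|\le\frac1{3\pi}$ and
$|\eta_2|\le\frac1{3\pi\varepsilon}\cdot\frac{3\pi}{4L_j}\le\frac14$. The function
$y\mapsto L_j\arctan(\varepsilon y)$ has derivative $\varepsilon L_j/(1+\varepsilon^2y^2)$, so its
derivatives of each positive order are uniformly bounded. The chain rule finishes the proof.
\end{proof}

\noindent
The functions $u_{J,k}$, $k\in\Z^2$, are an orthonormal basis on the rectangle
$B_J^{-1}[-\frac12,\frac12]^2$, which contains $\supp W_J$. Therefore
\begin{align}\label{eq:parseval}
\sum_{k\in\Z^2}|\theta_{J,k}(f)|^2=\|\widehat fW_J\|_2^2
\qquad\text{and}\qquad\|\theta(f)\|_{\ell^2}=\|f\|_2 .
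\end{align}
By duality, $\|\sum a_{J,k}\psi_{J,k}\|_2\le\|a\|_{\ell^2}$ for all $a\in\ell^2$. In particular, the
thresholding approximant $f_N$ satisfies
\begin{align}\label{eq:threshold}
\|f-f_N\|_2\le\sigma_N(\theta(f)).
\end{align}

\section{Cartoons with Curved Edges}\label{sec:curved}

As in \cite{Sch16}, the obstruction is the indicator function $\Theta$ of the disc
$\{|x|\le\frac12\}$. Its Fourier transform is radial, and by the appendix there is $c>0$ with
\begin{align}\label{eq:tail}
\|\widehat\Theta\|_{L^2(|\xi|>T)}\ge c\,T^{-1/2}\qquad\text{for all }T\ge1 .
\end{align}

\begin{theorem}[{\cite[Thm.~3.9]{Sch16}}]\label{thm:lower1}
Let $\alpha\in(-\infty,1)$ and $N\in\N$. Every linear combination $f_N$ of $N$ elements of
$\curvesys$ satisfies $\|\Theta-f_N\|_2^2\gtrsim N^{-1/(1-\alpha)}$.
\end{theorem}

\begin{proof}
Put $T:=(3N)^{1/(1-\alpha)}$ and consider a circle about the origin of radius greater than $T$. If
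$\supp W_J$ meets this circle, then $\lambda_j>T$. By Lemma~\ref{lem:windows}(i), it then covers a
fraction of at most $\frac3{2L_j}\le\frac32T^{\alpha-1}=\frac1{2N}$ of the circle. Hence
$\widehat f_N$ vanishes on at least half of every such circle. Since $\widehat\Theta$ is radial,
\eqref{eq:tail} gives
\[
\|\Theta-f_N\|_2^2\ge\tfrac12\|\widehat\Theta\|^2_{L^2(|\xi|>T)}\gtrsim T^{-1}. \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Thm.~3.11]{Sch16}}]\label{thm:lower2}
Let $\alpha\in(-\infty,1]$ and $N\in\N$. The $N$-term thresholding approximant $f_N$ of $\Theta$
satisfies $\|\Theta-f_N\|_2^2\gtrsim N^{-1/\max\{\alpha,1-\alpha\}}$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:lower1}, it suffices to prove the lower bound $N^{-1/\alpha}$ for
$\alpha\in(0,1]$. By Lemma~\ref{lem:windows}(ii),
\[
|\theta_{J,k}(\Theta)|\le\|\psi_{J,k}\|_1=|\det B_J|^{1/2}\|\widehat w_j\|_1
\lesssim\lambda_j^{-(1+\alpha)/2}.
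\]
Only the terms of $f_N$ with $\lambda_j>T$ contribute to $\widehat f_N$ on $\{|\xi|>T\}$, and their
coefficients have $\ell^2$-norm at most $CN^{1/2}T^{-(1+\alpha)/2}$. For $T\ge1$ we thus get
from \eqref{eq:tail}
\[
\|\Theta-f_N\|_2\ge T^{-1/2}\big(c-CN^{1/2}T^{-\alpha/2}\big).
\]
Now take $T=KN^{1/\alpha}$ with a sufficiently large constant $K$.
\end{proof}

\section{Cartoons with Straight Edges}\label{sec:straight}

For $\beta,\nu>0$, the class $\straight$ consists of the functions $f=f^{(1)}+f^{(2)}\chi_D$, where
$D$ is a closed half-plane and $f^{(1)},f^{(2)}$ are supported in $[-1,1]^2$ with $C^\beta$-norm at
most $\nu$. Our main result contains \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $\alpha\in[0,1]$ and $s,\beta,\nu>0$, and put $\gamma:=\min\{\beta,1/\alpha\}$, with
$1/0:=\infty$. There is a constant $C>0$ such that for all $f\in\straight$ and $N\in\N$, the
approximant $f_N$ formed from the $N$ largest coefficients with respect to $\curvesys$ satisfies
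\[
\|f-f_N\|_2^2\le\sigma_N(\theta(f))^2\le CN^{-\gamma}.
\]
\end{theorem}

\noindent
Throughout this section, $q\in(0,2)$ is defined by $1/q=\gamma+1/2$. We will find, for each $N$, a
splitting
\begin{align}\label{eq:split}
\theta(f)=a+b\qquad\text{with}\qquad\|a\|_{\ell^q}\lesssim N^{\gamma/2},\quad
\|b\|_{\ell^2}\lesssim N^{-\gamma/2}.
\end{align}
The theorem then follows from \eqref{eq:threshold} and \eqref{eq:stechkin}, because
$\sigma_N(\theta(f))\le N^{-\gamma}\|a\|_{\ell^q}+\|b\|_{\ell^2}$.

\subsection{Decomposition of the Coefficients}

Splittings of the form \eqref{eq:split} can be added, and
$f^{(1)}=f^{(1)}\chi_{\{x_1\ge-1\}}$. We may therefore assume that $f=g\chi_D$, where $g$ is
supported in $[-1,1]^2$, $\|g\|_{C^\beta}\le\nu$, and $\partial D$ meets $[-1,1]^2$. After a rigid
motion of the coordinates,
\[
f=gH,\qquad H(x):=\chi_{[0,\infty)}(x_1),\qquad\supp g\subseteq\{|x|\le3\},\qquad
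\|g\|_{C^\beta}\lesssim1 .
\]
This motion multiplies all $R_J$ from the right by one rotation and adds one vector to all points
$x_{J,k}=B_J^Tk$. We keep the same symbols. Lemma~\ref{lem:windows} and \eqref{eq:parseval} remain
valid.

From now on $t$ runs through $1,2,4,\dots$\,. We use a Littlewood--Paley decomposition
$g=\sum_tg_t$, convergent in $L^2$, with
\begin{align}\label{eq:LP}
\supp\widehat g_t\subseteq\{|\xi|\le t\}\qquad\text{and}\qquad
|g_t(x)|\lesssim t^{-\gamma}(1+|x|)^{-n}\quad\text{for each }n .
\end{align}
To construct it, take a Schwartz function $\phi$ such that $\widehat\phi$ is supported in the unit
disc and equals $1$ near $0$, and define $\kappa$ by
$\widehat\kappa:=\widehat\phi-\widehat\phi(2\,\cdot)$. Put $g_1:=g*\phi$ and
$g_t:=g*t^2\kappa(t\,\cdot)$ for $t\ge2$. All moments of $\kappa$ vanish, so subtracting a Taylor
polynomial of $g$ gives $\|g_t\|_\infty\lesssim t^{-\beta}\le t^{-\gamma}$. For $|x|\ge6$, the
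support of $g$ and the decay of the kernels give $|g_t(x)|\lesssim t^2(t|x|)^{-n}$ for every $n$.
Together these estimates prove \eqref{eq:LP}.

Let $\theta^{t,j}$ be the sequence which agrees with $\theta(g_tH)$ at scale $j$ and vanishes at all
other scales. These blocks obey the following estimates, proved in
Subsection~\ref{ssec:blocks}.

\begin{prop}\label{prop:blocks}
\begin{enumerate}
\item[(i)] For all $t$ and $j$ we have
$\|\theta^{t,j}\|_{\ell^q}\lesssim t^{-\gamma}\lambda_j^{2\gamma}$.
\item[(ii)] If $c_0\lambda_j>2t$, then
\[
\|\theta^{t,j}\|_{\ell^2}\lesssim t^{-\gamma}\lambda_j^{-1/2}\qquad\text{and}\qquad
\|\theta^{t,j}\|_{\ell^q}\lesssim t^{\gamma}\lambda_j^{-1/2}+t^{-\gamma}\lambda_j^{1/2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ be the sum of those blocks $\theta^{t,j}$ with $t\le\sqrt N$ for which
$c_0\lambda_j\le2t$ or $\lambda_j\le N^\gamma$, and let $b:=\theta(f)-a$. With $p:=\min\{q,1\}$, the
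quantity $\|\cdot\|_{\ell^q}^p$ is subadditive. We apply (i) when $c_0\lambda_j\le2t$ and (ii)
otherwise. All sums are geometric, and we obtain
\begin{align*}
\|a\|_{\ell^q}^p
&\lesssim\sum_{t\le\sqrt N}\Big(\sum_{c_0\lambda_j\le2t}t^{-\gamma p}\lambda_j^{2\gamma p}
+\sum_{\lambda_j\le N^\gamma}\big(t^{\gamma p}\lambda_j^{-p/2}
+t^{-\gamma p}\lambda_j^{p/2}\big)\Big)\\
&\lesssim\sum_{t\le\sqrt N}\big(t^{\gamma p}+t^{-\gamma p}N^{\gamma p/2}\big)
\lesssim N^{\gamma p/2}.
\end{align*}
The remainder $b$ consists of the sequences $\theta(g_tH)$ with $t>\sqrt N$ and of blocks with
$c_0\lambda_j>2t$ and $\lambda_j>N^\gamma$. By \eqref{eq:parseval}, \eqref{eq:LP}, and (ii),
\[
\|b\|_{\ell^2}\lesssim\sum_{t>\sqrt N}t^{-\gamma}
+\sum_t\sum_{\lambda_j>N^\gamma}t^{-\gamma}\lambda_j^{-1/2}\lesssim N^{-\gamma/2}.
\]
This proves \eqref{eq:split}.
\end{proof}

\subsection{A Counting Lemma}

The curvelets of one tile sit on a lattice of density $\lambda_j^{1+\alpha}$. The next lemma says
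that a function concentrated on a $\rho\times1$ rectangle behaves as if it had only
$\rho\lambda_j^{1+\alpha}$ coefficients in each tile whose curvelets fit into that rectangle. We fix
$m:=\lceil3\gamma\rceil$.

\begin{lemma}\label{lem:count}
Let $\rho>0$, and let $\mathcal L$ be a set of tiles of scale $j$ with $|B_Je_1|\le\rho$ for all
$J\in\mathcal L$. Put $\omega(x):=1+|x_1|/\rho+|x_2|$. Then every rapidly decreasing measurable
function $h$ satisfies
\[
\big\|\{\theta_{J,k}(h)\}_{J\in\mathcal L,\,k\in\Z^2}\big\|_{\ell^q}
\lesssim\big(\#\mathcal L\cdot\rho\lambda_j^{1+\alpha}\big)^\gamma\,\|\omega^mh\|_2 .
\]
\end{lemma}

\begin{proof}
Let $J\in\mathcal L$ and $v\in\{e_1/\rho,\,e_2\}$. By the hypothesis and because $\alpha\ge0$, we
have $|B_Jv|\le1$. Lemma~\ref{lem:windows}(ii) thus gives $|\partial_v^nW_J|\lesssim1$ for $n\le m$.
Integration by parts shows that $(2\pi i\langle x_{J,k},v\rangle)^m\theta_{J,k}(h)$ is the
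coefficient of $\partial_v^m(\widehat hW_J)$ with respect to $u_{J,k}$. By Bessel's inequality and
Leibniz's rule,
\[
\sum_k|\langle x_{J,k},v\rangle|^{2m}|\theta_{J,k}(h)|^2
\le\|\partial_v^m(\widehat hW_J)\|_2^2
\lesssim\sum_{n=0}^m\int_{\supp W_J}|\partial_v^n\widehat h|^2 .
\]
We sum over $J\in\mathcal L$. The supports overlap at most twice, and
$\|\partial_v^n\widehat h\|_2\lesssim\|\omega^mh\|_2$ by Plancherel's theorem. Adding the estimates
for both choices of $v$ to \eqref{eq:parseval}, we get
\begin{align}\label{eq:weighted}
\sum_{J\in\mathcal L}\sum_k\omega(x_{J,k})^{2m}|\theta_{J,k}(h)|^2\lesssim\|\omega^mh\|_2^2 .
\end{align}
The cells $x_{J,k}+B_J^T[0,1)^2$, $k\in\Z^2$, partition the plane and have area
$\lambda_j^{-1-\alpha}$. Again because $|B_Jv|\le1$, the function $\omega\ge1$ varies by at most
$2\sqrt2$ on each cell. Hence
\begin{align}\label{eq:lattice}
\sum_k\omega(x_{J,k})^{-3}\lesssim\lambda_j^{1+\alpha}\int_{\R^2}\omega^{-3}
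\asymp\rho\lambda_j^{1+\alpha}.
\end{align}
Since $1/q=1/2+\gamma$ and $m/\gamma\ge3$, H\"older's inequality bounds the $\ell^q$-norm in question
by
\[
\Big(\sum_{J\in\mathcal L}\sum_k\omega(x_{J,k})^{2m}|\theta_{J,k}(h)|^2\Big)^{1/2}
\Big(\sum_{J\in\mathcal L}\sum_k\omega(x_{J,k})^{-3}\Big)^{\gamma}.
\]
It remains to insert \eqref{eq:weighted} and \eqref{eq:lattice}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:blocks}}\label{ssec:blocks}

We abbreviate $\lambda:=\lambda_j$.

\begin{proof}[Proof of (i)]
Apply Lemma~\ref{lem:count} to $h=g_tH$, with $\rho=1$ and all $L_j$ tiles of scale $j$. We have
$L_j\lambda^{1+\alpha}\le2\lambda^2$, and $\|\omega^mh\|_2\lesssim t^{-\gamma}$ by \eqref{eq:LP}.
\end{proof}

\begin{proof}[Proof of (ii)]
Note that $c_0\lambda>2t$ forces $j\ge1$. Fix a Schwartz function $\zeta$ on $\R$ with integral $1$
and spectrum in $[-c_0/2,c_0/2]$. Its primitive $Z(y):=\int_{-\infty}^y\zeta$ is bounded and has
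spectrum in the same interval, and $\chi_{[0,\infty)}-Z$ is rapidly decreasing. Put
\[
h(x):=g_t(x)H(x)-g_t(x)Z(\lambda x_1)=g_t(x)\,\big(\chi_{[0,\infty)}-Z\big)(\lambda x_1).
\]
The subtracted term has spectrum in the disc of radius $t+c_0\lambda/2<c_0\lambda$, on which all
windows of scale $j$ vanish. So $h$ and $g_tH$ have the same coefficients at scale $j$.

In space, \eqref{eq:LP} gives
$|h(x)|\lesssim t^{-\gamma}(1+\lambda|x_1|)^{-n}(1+|x_2|)^{-n}$ for every $n$, and therefore
\begin{align}\label{eq:thin}
\big\|(1+\lambda|x_1|+|x_2|)^mh\big\|_2\lesssim t^{-\gamma}\lambda^{-1/2}.
\end{align}
By \eqref{eq:parseval}, this already proves the $\ell^2$ estimate.

In frequency, $h$ is supported in the strip $\{|\xi_2|\le t\}$, since it is the product of $g_t$
with a function of $x_1$ alone. Thus $\theta^{t,j}$ is carried by the set $\mathcal L$ of tiles of
scale $j$ whose window meets this strip. For $J\in\mathcal L$, let $\vartheta_J\in[0,\pi/2]$ be the
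angle between the axis of $J$ and the $\xi_1$-axis. Lemma~\ref{lem:windows}(i) yields
\[
\vartheta_J\le\arcsin\frac t{c_0\lambda}+\frac{3\pi}{4L_j}\lesssim M\lambda^{\alpha-1},
\qquad\text{where }M:=1+t\lambda^{-\alpha}.
\]
Neighboring axes are $\pi/L_j\asymp\lambda^{\alpha-1}$ apart, so $\#\mathcal L\lesssim M$. Moreover,
\[
|B_Je_1|\le\lambda^{-1}+\lambda^{-\alpha}\sin\vartheta_J\lesssim M/\lambda .
\]
Lemma~\ref{lem:count} therefore applies with $\rho:=CM/\lambda$ for a constant $C\ge1$, and
\[
\#\mathcal L\cdot\rho\lambda^{1+\alpha}\lesssim M^2\lambda^\alpha\lesssim t^2+\lambda^\alpha .
\]
As $1/\rho\le\lambda$, the norm $\|\omega^mh\|_2$ is bounded by \eqref{eq:thin}. Using
$\alpha\gamma\le1$, we conclude
\[
\|\theta^{t,j}\|_{\ell^q}\lesssim(t^2+\lambda^\alpha)^\gamma\,t^{-\gamma}\lambda^{-1/2}
\lesssim t^\gamma\lambda^{-1/2}+t^{-\gamma}\lambda^{1/2}. \qedhere
\]
\end{proof}

\section{Discussion and Consequences}\label{sec:discussion}

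The two exponents in $\gamma=\min\{\beta,1/\alpha\}$ come from the two terms of the count
$t^2+\lambda^\alpha$. The first is the number of degrees of freedom of $g_t$, and the second is the
number of curvelets needed to cover the edge. Smoothness is used only in \eqref{eq:LP}, which is why
$\beta$ need not be an integer.

Theorem~\ref{thm:main} also controls the individual coefficients. For $N\ge2$, the $N$-th largest
modulus $\theta_N^*$ in $\theta(f)$ satisfies
$\frac N2(\theta_N^*)^2\le\sigma_{\lfloor N/2\rfloor}(\theta(f))^2$. Hence
\[
\sup_{f\in\straight}(\theta_N^*)^2\lesssim N^{-(1+\gamma)}.
\]
This is \cite[Thm.~4.3]{Sch16}, again without the logarithm. It is the only property of straight
edges used in \cite[Sec.~5]{Sch16} to pass to other systems of $\alpha$-molecules, such as
$\alpha$-shearlets. That transfer can therefore be based on the present proof.

Finally, the rate $N^{-1/\alpha}$ is exact for thresholding when $\alpha\beta\ge1$. Take a smooth
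function $u$ supported in $[-1,1]$ with $u(0)\ne0$, so small that $f(x):=u(x_1)u(x_2)H(x)$ belongs to
$\straight$. Integration by parts gives
\[
\widehat f(\xi)=\Big(\frac{u(0)}{2\pi i\xi_1}+O(\xi_1^{-2})\Big)\widehat u(\xi_2)
\qquad\text{as }|\xi_1|\to\infty,
\]
so $f$ satisfies \eqref{eq:tail} with some $c>0$. The bound $N^{-1/\alpha}$ in the proof of
Theorem~\ref{thm:lower2} used only \eqref{eq:tail} and the boundedness of $\Theta$. For this $f$ we
thus have $\|f-f_N\|_2^2\asymp N^{-1/\alpha}$, with constants depending also on $u$.

\appendix

\section{The High-Frequency Energy of the Disc}

Let $\mathcal J_1$ be the Bessel function of order one. We use the classical
formulas~\cite[Appendix~B]{Gra08}
\[
\widehat\Theta(\xi)=\frac{\mathcal J_1(\pi|\xi|)}{2|\xi|}\qquad\text{and}\qquad
\mathcal J_1(r)=\sqrt{\frac2{\pi r}}\cos\Big(r-\frac{3\pi}4\Big)+O(r^{-3/2})\quad\text{for }r\ge1 .
\]
Polar coordinates and one integration by parts give, for $T\ge1$,
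\[
\int_{|\xi|>T}|\widehat\Theta|^2
=\frac\pi2\int_T^\infty\frac{\mathcal J_1(\pi r)^2}{r}\,dr
=\frac1{2\pi}\int_T^\infty\frac{1-\sin(2\pi r)}{r^2}\,dr+O(T^{-2})
=\frac1{2\pi T}+O(T^{-2}).
\]
This proves \eqref{eq:tail} for large $T$. Since the left-hand side is non-increasing in $T$, the
estimate extends to all $T\ge1$ with a smaller constant.

\end{document}
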